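\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thrmA}{Theorem \ref{Tgen}}
\newtheorem*{thrmB}{Theorem \ref{Tdeg}}
\newtheorem*{thrmC}{Theorem \ref{Tjump}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title[Linear Bounds on Regularity]{Linear Bounds on the Regularity of an Ideal in Terms of the Number of Its Last Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 13D07, 14N05}
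\keywords{regularity, Betti numbers, subadditivity, Eisenbud--Goto inequality}

\begin{document}

\begin{abstract}
Let $I$ be a homogeneous ideal of codimension $c$ in a polynomial ring $S$, and let $b$ be the number of minimal syzygies of $S/I$ in homological degrees greater than $c$. We show that $\reg(S/I)$ is at most linear in the degree of the generators of $I$, with a coefficient depending only on $b$ and $c$. For the ideal of any nondegenerate projective variety, it is at most linear in the degree of the variety, with a coefficient depending only on $b$. Both coefficients are exponential in $b$, and examples in five variables show that this is necessary. The proofs rest on a form of subadditivity that holds for every ideal: a syzygy degree larger than the degrees of the generators is at most the sum of the smaller degrees in one step of the resolution.
\end{abstract}
\maketitle

\section{Introduction}

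Let $I$ be a nonzero proper homogeneous ideal of codimension $c$ in $S=K[x_1,\ldots,x_n]$, and write $t_i$ for the largest degree of a minimal $i$th syzygy of $S/I$. When $S/I$ is Cohen--Macaulay there are two classical linear bounds on its regularity. One is $c\,t_1$. The other, for the ideal of a projective variety, is the degree of that variety. Both fail badly in general. Regularity can be doubly exponential in $n$ with $t_1$ fixed \cite{MM,BS}, and no polynomial in the degree bounds the regularity of all prime ideals \cite{MP}. One would therefore like to know what further information about a resolution restores a good bound. Prompted by a question of Engheta, McCullough \cite{Mc1} obtained a polynomial bound from the degrees of the first half of the syzygies.

We show that both linear bounds are restored by one integer, which involves no syzygy degrees at all:
\[ b=b(S/I)=\sum_{i>c}\beta_i(S/I).\]
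It counts the minimal syzygies that lie beyond the codimension, and it vanishes exactly when $S/I$ is Cohen--Macaulay.

\begin{thrmA}
Let $I\subset S$ be a nonzero homogeneous ideal of codimension $c$, and let $b=b(S/I)$. Then $\reg(S/I)$ and all the numbers $t_i(S/I)$ are at most
\[2^{b-1}(b+2)\,c\cdot t_1(S/I).\]
\end{thrmA}

\begin{thrmB}
Let $K$ be algebraically closed, let $P\subset S$ be a homogeneous prime ideal containing no linear form, and let $b=b(S/P)$. Then
\[\reg(S/P)\le 2^{b}(b+4)^3\deg(S/P).\]
\end{thrmB}

Thus the bound by the degree predicted by Eisenbud and Goto \cite{EG} holds for every projective variety, up to a factor depending only on $b$. The dimension, codimension, singularities and characteristic play no role. In both theorems the coefficient must grow exponentially with $b$. For the second this is so already for surfaces in $\PP^4$ (Theorem~\ref{Tsharp}).

Behind these bounds is a restriction on each individual jump in a resolution. Call $a$ a \textsf{shift} of $S/I$ if $\beta_{i,a}(S/I)\ne0$ for some $i$.

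\begin{thrmC}
Let $I\subset S$ be a nonzero homogeneous ideal, and let $p=\pd(S/I)$. Every shift $a>t_1(S/I)$ satisfies
\[a\le \max_i\ \sum_{j<a} j\,\beta_{i,j}(S/I).\]
Consequently, if $D\ge t_1(S/I)$ and there is no shift $a$ with $D<a\le 2^pD^{p+1}$, then there is no shift larger than $D$.
\end{thrmC}

So the passage from one shift to the next is always singly exponential in $p$. Doubly exponential regularity can only be reached through a succession of intermediate degrees.

Section 2 fixes notation and compares these theorems with earlier bounds. Section 3 recalls our two tools, the canonical module and Cramer's rule. The three theorems are proved in Section 4, by way of two statements about modules. Section 5 contains the lower bounds and two questions.

\section{Background and Terminology}

Betti numbers and codimension do not change under field extension. We may therefore assume throughout that $K$ is algebraically closed, and Theorems~\ref{Tjump} and~\ref{Tgen} then follow for every field. The ring $S$ has the standard grading. All modules are finitely generated and graded, and all ideals are proper.

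For $M\ne 0$ put $\beta_{i,j}(M)=\dim_K\Tor_i^S(M,K)_j$ and $\beta_i(M)=\sum_j\beta_{i,j}(M)$. Set
\[t_i(M)=\sup\{j\mid \beta_{i,j}(M)\neq0\},\qquad \reg(M)=\max_i\{t_i(M)-i\}.\]
The \textsf{shifts} of a graded free module are the degrees of the elements of a homogeneous basis, listed with multiplicity. Their sum for the module $F_i$ is denoted by $\|F_i\|$. The shifts of $M$ are those of the modules in its minimal free resolution $F$. A shift of $F_i$ is \textsf{late} if $i>\codim(M)$, and $b(M)$ is the number of late shifts. With $c=\codim(M)$ and $p=\pd(M)$, we have
\[\dim(M)-\depth(M)=p-c\le b(M).\]

The number $b(M)$ is controlled by the deficiency modules $\Ext^j_S(M,S)$, $j>c$. Indeed, the spectral sequence that computes the homology of $\Hom_S(F,S)\otimes K$ from the modules $\Tor_i^S(\Ext^j_S(M,S),K)$ gives
\[b(M)\le\sum_{j>c}\ \sum_{i<j-c}\beta_i\bigl(\Ext^j_S(M,S)\bigr).\]
For instance, when $\dim(M)=2$ it suffices to count the generators of the two deficiency modules and the relations of the last one. By contrast, the bounds in terms of the homological degree \cite{DGV} use the lengths and multiplicities of these modules.

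Given only $t_1$ and $n$, one has the following bound of Caviglia and De Stefani, which refines that of \cite{CS}.

\begin{thm}[{\cite[Corollary 2.13]{CD}}]
If $n\ge3$ and $I$ is generated in degrees at most $d$, then $\reg(I)\le d^{2^{n-2}}$.
\end{thm}

Bounds that are linear in the degrees of a presentation are known in dimension at most one \cite{EHU,CFN}. In dimension two, Caviglia's ideals \cite{Cav} already have $t_2=t_1^2$. For arbitrary ideals, Herzog and Srinivasan \cite{HS} proved $t_p\le t_{p-1}+t_1$, sharpening an inequality of \cite{Mc1}. McCullough \cite{Mc2} later bounded the regularity linearly in $t_1,\ldots,t_{p-c}$. These results take the degrees of the early syzygies as input, and the large jumps in the standard examples occur precisely there. Theorems~\ref{Tjump} and~\ref{Tgen} control those jumps as well. The price is that they need Betti numbers as input. In particular, they do not answer the question of \cite{Mc1} about the degrees of fewer than half of the syzygies.

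For bounds in terms of the degree, Eisenbud and Goto conjectured that $\reg(S/P)\le\deg(S/P)-c$ for primes containing no linear form. This is true in the Cohen--Macaulay case \cite{EG} and for curves \cite{GLP}, but it is far from true in general.

\begin{thm}[McCullough--Peeva \cite{MP}]
The regularity of homogeneous prime ideals containing no linear form is not bounded by any polynomial in their degree.
\end{thm}

Han and Kwak \cite{HK} found counterexamples to the conjectured inequality among surfaces in $\PP^4$. Some function of the degree alone does bound the regularity \cite{CCMPV}, but the explicit bound available has Ackermann growth; see the introduction of \cite{CH}. Theorem~\ref{Tdeg} says that $b$ must be unbounded in any family where $\reg/\deg$ is unbounded.

Our proofs use the fact that the canonical module of a graded domain has a nonzero element of low degree. Chardin \cite{Ch2} used this fact to bound the degrees of forms that isolate components of a scheme. We apply it to the homology of a free complex.

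\section{Review of Canonical Modules and Cramer's Rule}

In this section $\q\subset S$ is a homogeneous prime of height $h$, and
\[R=S/\q,\qquad \omega=\Ext^h_S(R,S).\]
We refer to \cite[Section 3.6]{BH} for graded duality.

\begin{lem}\label{Lomega}
There is an element of degree $-h$ in $\omega$ that generates $\omega_\q\cong R_\q$.
\end{lem}

\begin{proof}
Let $T\subset R$ be the Noether normalization generated by $n-h$ general linear forms. Since $K$ is perfect, their differentials are a basis of the module of differentials of the fraction field of $R$. Hence the extension of fraction fields is separable, and the trace $R\to T$ is a nonzero map of degree $0$. Duality gives $\omega\cong\Hom_T(R,T)(h)$, which is a torsion-free $R$-module of rank one. The trace is the required element.
\end{proof}

\begin{lem}\label{Ldual}
Let $F$ be a bounded complex of graded free $S$-modules with $H_j(F)=0$ for $j>i$. There is a homogeneous map of degree $-h$
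\[H_{i+h}(F\otimes R)\longrightarrow \Hom_S(R,H_i(F))\]
that becomes an isomorphism after localizing at $\q$.
\end{lem}

\begin{proof}
Let $G$ be the minimal free resolution of $R$, and let $G^*=\Hom_S(G,S)$. Consider the subcomplex
\[W:\quad G_0^*\to\cdots\to G_{h-1}^*\to\ker(G_h^*\to G_{h+1}^*).\]
Since $\Ext^j_S(R,S)=0$ for $j<h$, the complex $W$ is quasi-isomorphic to $\omega$ placed in homological degree $-h$. Since $\Ext^j_S(R,S)_\q=0$ for $j>h$, the inclusion $W\subset G^*$ is a quasi-isomorphism at $\q$. Tensoring with $F$ gives a map of degree $0$
\[H_{i+h}(F\otimes\omega)\cong H_i(F\otimes W)\longrightarrow H_i(\Hom_S(G,F)),\]
which is an isomorphism at $\q$. As $F$ has no homology above $i$, the spectral sequence $\Ext^a_S(R,H_j(F))\Rightarrow H_{j-a}(\Hom_S(G,F))$ identifies the target with $\Hom_S(R,H_i(F))$. Now compose with the map $R\to\omega$ given by Lemma~\ref{Lomega}.
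\end{proof}

Next let $\varphi:E\to E'$ be a map of degree $0$ between graded free $R$-modules with nonnegative shifts, and let $r$ be its rank. Choose a nonzero $r\times r$ minor, with row set $\mathcal A$ and column set $\mathcal B$. For each column $\gamma\notin\mathcal B$, the signed maximal minors of the submatrix with rows $\mathcal A$ and columns $\mathcal B\cup\{\gamma\}$ are the coordinates of an element of $\ker\varphi$. We call it a \textsf{Cramer vector}. It is homogeneous of degree
\begin{equation}\label{Ecramer}
\sum_{\beta\in\mathcal B\cup\{\gamma\}}\deg e_\beta-\sum_{\alpha\in\mathcal A}\deg e'_\alpha\ \le\ \|E\|,
\end{equation}
where $e_\beta$ and $e'_\alpha$ are the basis elements of $E$ and $E'$. These vectors form a basis of $\ker\varphi$ once the chosen minor is inverted. When $r=0$ they are the basis elements of $E$.

\section{Main Results}

The first lemma says that each associated prime of the top homology of a free complex is visible in low degree. For the resolution of $S/I$, it bounds the local v-numbers of $I$, which can exceed the regularity \cite{Civ}.

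\begin{lem}\label{Lwitness}
Let $F$ be a bounded complex of graded free $S$-modules with nonnegative shifts, and suppose $H_j(F)=0$ for $j>i$. Let $\q$ be an associated prime of $H_i(F)$, of height $h$. Then $H_i(F)$ contains a homogeneous element $z$ with
\[\Ann(z)=\q\qquad\text{and}\qquad \deg z\le\|F_{i+h}\|-h.\]
\end{lem}

\begin{proof}
Put $R=S/\q$. Since $\q$ is associated, $\Hom_S(R,H_i(F))_\q\neq0$. The classes of the Cramer vectors of $F_{i+h}\otimes R\to F_{i+h-1}\otimes R$ span $H_{i+h}(F\otimes R)_\q$. So the map of Lemma~\ref{Ldual} sends one of them to an element $z\in H_i(F)$ that is killed by $\q$ and is nonzero at $\q$. Thus $\Ann(z)=\q$, and the degree bound follows from \eqref{Ecramer}.
\end{proof}

From now on $M\neq0$ is generated in nonnegative degrees, $F$ is its minimal free resolution, $c=\codim(M)$ and $p=\pd(M)$. For an integer $D$, the basis elements of degree at most $D$ span a subcomplex $F^{\le D}$ of $F$. When $D\ge t_0(M)$ there is an exact sequence
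\[0\to N_D\to H_0(F^{\le D})\to M\to0.\]
We call such a $D$ \textsf{admissible} if $(N_D)_\q=0$ for every prime $\q$ that has height at most $c$ or is associated to $M$. Any integer larger than an admissible one is admissible, because $N_{D+1}$ is a quotient of $N_D$. The integer $\max\{t_0(M),t_1(M)\}$ is always admissible. For $M=S/I$ we have $N_D=I/I_{\le D}$, where $I_{\le D}$ is generated by the forms in $I$ of degree at most $D$.

\begin{prop}\label{Pjump}
Let $D$ be admissible. Suppose that $M$ has a shift larger than $D$, and let $D^+$ be the least one. Then for some $j$,
\[D^+\le\|F_j^{\le D}\|.\]
If $\Ann(M)$ contains a regular sequence of $c$ forms, each of degree less than $D^+-D$, then this holds for some $j>c$.
\end{prop}

\begin{proof}
Write $F'=F^{\le D}$. The complexes $F'$ and $F$ coincide in all internal degrees less than $D^+$. Hence $N_D$ and the modules $H_i(F')$ with $i\ge1$ vanish in those degrees.

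Suppose first that $F'$ has homology in some positive homological degree, and let $i\geq 1$ be the largest such degree. Choose an associated prime $\q$ of $H_i(F')$, and let $h$ be its height. Lemma~\ref{Lwitness} gives a nonzero element of $H_i(F')$ of degree at most $\|F'_{i+h}\|$. Therefore $D^+\le\|F'_{i+h}\|$.

In this case, let $f\in\Ann(M)$ be a form of degree less than $D^+-D$. Multiplication by $f$ on $F$ is null-homotopic through a homogeneous homotopy of degree $\deg f$. This homotopy sends each basis element of $F'$ to an element of degree less than $D^+$, so it preserves $F'$. Thus $f$ kills $H_i(F')$, and $f\in\q$. Under the additional hypothesis we get $h\ge c$, and hence $i+h>c$.

Now suppose that $F'$ has homology only in homological degree $0$. Then $N_D\ne0$, since otherwise $F'$ would be a free resolution of $M$ of smaller rank than $F$. Let $\q$ be an associated prime of $N_D$, of height $h$. By admissibility, $h>c$ and $\q$ is contained in no associated prime of $M$. Lemma~\ref{Lwitness} gives $z\in H_0(F')$ with $\Ann(z)=\q$ and $\deg z\le\|F'_h\|$. Since $\q$ contains a nonzerodivisor on $M$, the image of $z$ in $M$ is zero. So $z$ is a nonzero element of $N_D$, and $D^+\le\|F'_h\|$.
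\end{proof}

\begin{thm}\label{Tjump}
Let $I\subset S$ be a nonzero homogeneous ideal, and let $p=\pd(S/I)$. Every shift $a>t_1(S/I)$ satisfies
\[a\le \max_i\ \sum_{j<a} j\,\beta_{i,j}(S/I).\]
Consequently, if $D\ge t_1(S/I)$ and there is no shift $a$ with $D<a\le 2^pD^{p+1}$, then there is no shift larger than $D$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{Pjump} with $D=a-1$. For the second, factor out a maximal regular sequence of linear forms on $S/I$, so that $n=p$. For $i\ge1$, computing $\Tor$ with the Koszul complex gives
\[\sum_{j\le D}\beta_{i,j}(S/I)\le\binom pi\sum_{j\le D-1}\dim_K S_j\le 2^pD^p.\]
So $\|F_i^{\le D}\|\le2^pD^{p+1}$ for every $i$, and Proposition~\ref{Pjump} applies again.
\end{proof}

To obtain bounds that ignore the first $c$ Betti numbers, we need to know that every large shift lies close to a late one.

\begin{lem}\label{Llate}
Suppose $\Ann(M)$ contains a regular sequence of forms $f_1,\ldots,f_c$, and let $\sigma=\sum_i\deg f_i$. If $a>t_0(M)+\sigma$ is a shift of $M$, then $M$ has a late shift $u$ with
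\[a\le u\le a+(p-c)\sigma.\]
\end{lem}

\begin{proof}
Let $\overline S$ be the quotient of $S$ by $n-c$ general linear forms, and put $H_q=\Tor_q^S(M,\overline S)$. Each $H_q$ is a module over the Artinian complete intersection $\overline S/(f_1,\ldots,f_c)$, whose top degree is $\sigma-c$. Consider the spectral sequence
\[E^2_{i,q}=\Tor_i^{\overline S}(H_q,K)\ \Rightarrow\ \Tor^S_{i+q}(M,K),\qquad d^r:E^r_{i,q}\to E^r_{i-r,q+r-1}.\]
The Koszul complex of $\overline S$ shows three things. The term $E^2_{i,q}$ vanishes unless $0\le i\le c$. If $(E^2_{i,q})_j\ne0$, then $(H_q)_{j-i}\ne0$. Finally, $(E^2_{c,q})_{j+c}$ is the socle of $H_q$ in degree $j$. For the largest $q$ with $H_q\ne0$, the term $E^2_{c,q}$ is nonzero and survives. Hence $H_q=0$ for $q>p-c$.

We claim that if $q\ge1$ and $(H_q)_j\ne0$, then there is a late shift $u$ with
\[j+c\le u\le j+(p-c-q+1)\sigma.\]
We use descending induction on $q$. The socle of $H_q$ is nonzero in some degree $j'$ with $j\le j'\le j+\sigma-c$, so $(E^2_{c,q})_{j'+c}\ne0$. No differential enters column $c$. If all outgoing differentials vanish in degree $j'+c$, then $j'+c$ is a shift of $F_{c+q}$, and the claim holds. Otherwise $(E^2_{c-r,q+r-1})_{j'+c}\ne0$ for some $r$ with $2\le r\le c$. Then $H_{q+r-1}$ is nonzero in degree $j'+r$, which lies between $j$ and $j+\sigma$. The claim follows from the induction hypothesis.

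Since $a$ is a shift, $(H_q)_{a-i}\ne0$ for some $q$ and some $i$ with $0\le i\le c$. The module $H_0$ vanishes in degrees above $t_0(M)+\sigma-c$, so $q\ge1$. Apply the claim with $j=a-i$.
\end{proof}

\begin{prop}\label{Pmain}
Let $d$ be admissible for $M$, and let $b=b(M)$. Suppose $\Ann(M)$ contains a regular sequence of $c$ forms whose degrees sum to $\sigma$. Then every shift of $M$ is at most
\[2^{b-1}(p-c+2)\max\{d,\ t_0(M)+\sigma\}.\]
\end{prop}

\begin{proof}
Put $L=\max\{d,t_0(M)+\sigma\}$. If $b=0$, then $p=c$ and Lemma~\ref{Llate} shows that all shifts are at most $L$. Assume $b\ge1$, and let $u_1\le\cdots\le u_b$ be the late shifts. We show that for $0\le k<b$,
\begin{equation}\label{Erec}
u_{k+1}\le u_1+\cdots+u_k+L+(p-c+1)\sigma.
\end{equation}

Suppose this fails for some $k$, and set $D=\max\{L,u_1,\ldots,u_k\}$. Then $D$ is admissible and $u_{k+1}>D+(p-c+1)\sigma$. Let $D^+$ be the least shift larger than $D$. Lemma~\ref{Llate} gives a late shift between $D^+$ and $D^++(p-c)\sigma$. That late shift exceeds $D$, so it is at least $u_{k+1}$. Hence
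\[D^+\ge u_{k+1}-(p-c)\sigma>D+\sigma.\]
The second part of Proposition~\ref{Pjump} now gives $j>c$ with $D^+\le\|F_j^{\le D}\|$. The late shifts that are at most $D$ are exactly $u_1,\ldots,u_k$, so $\|F_j^{\le D}\|\le u_1+\cdots+u_k$. Therefore $u_{k+1}\le u_1+\cdots+u_k+(p-c)\sigma$, a contradiction.

Since $\sigma\le L$, induction on $k$ in \eqref{Erec} gives $u_k\le2^{k-1}(p-c+2)L$. By Lemma~\ref{Llate}, every shift is at most $\max\{L,u_b\}$.
\end{proof}

\begin{thm}\label{Tgen}
Let $I\subset S$ be a nonzero homogeneous ideal of codimension $c$, and let $b=b(S/I)$. Then $\reg(S/I)$ and all the numbers $t_i(S/I)$ are at most
\[2^{b-1}(b+2)\,c\cdot t_1(S/I).\]
\end{thm}

\begin{proof}
The integer $d=t_1(S/I)$ is admissible, and $I$ contains a regular sequence of $c$ forms of degree $d$. Apply Proposition~\ref{Pmain} with $\sigma=cd$, and use $p-c\le b$.
\end{proof}

For prime ideals we need an admissible integer and a regular sequence that are controlled by the degree. The first comes from the classical equations of cones over a variety; compare \cite{Mum}.

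\begin{lem}\label{Ladm}
If $P\neq 0$ is a homogeneous prime, then $e=\deg(S/P)$ is admissible for $S/P$.
\end{lem}

\begin{proof}
It suffices to show that $P_{\le e}$ generates $PS_P$ and has radical $P$. Let $T\subset S/P$ be a Noether normalization by general linear forms, as in Lemma~\ref{Lomega}. For a linear form $y$, the minimal polynomial of the class of $y$ over $T$ gives a form $g_y\in P$ of degree at most $e$.

Complete the variables of $T$ to coordinates on $S$ by $y_1,\ldots,y_c$. The matrix $(\partial g_{y_i}/\partial y_j)$ is diagonal, and by separability its diagonal entries lie outside $P$. So the $g_{y_i}$ generate $PS_P$.

Next let $\xi\in K^n\setminus V(P)$. The points of $V(P)$ with the same $T$-coordinates as $\xi$ form a nonempty finite set. Choose $y$ whose value at $\xi$ differs from its values on this set. The zero set of $g_y$ in $\operatorname{Spec}T[y]$ is the image of $V(P)$, so $g_y(\xi)\ne0$.
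\end{proof}

For the regular sequence we use Chardin's estimate \cite{Ch1}: if $P$ is a homogeneous prime with $\dim(S/P)=m+1$ and $\deg(S/P)=e$, then $\dim_K(S/P)_k\le e\binom{k+m}{m}$ for all $k\ge0$.

\begin{lem}\label{Lsigma}
Let $P$ be a homogeneous prime of codimension $c$ containing no linear form, with $\dim(S/P)=m+1$ and $\deg(S/P)=e$. Then $P$ contains a regular sequence of $c$ forms whose degrees sum to at most $(m+3)^2e$.
\end{lem}

\begin{proof}
For $1\le j\le c$, let $k_j$ be the largest $k$ with $\codim(P_{\le k})\le c-j$. By prime avoidance, $P$ contains a regular sequence of forms of degrees $k_c+1,\ldots,k_1+1$. If $1\le k\le k_j$, then $S/P_{\le k}$ has dimension at least $m+j+1$ and agrees with $S/P$ in degree $k$. Hence $\binom{k+m+j}{k}\le e\binom{k+m}{k}$, that is,
\[\Pi(j,k):=\frac{(m+j+k)!\,m!}{(m+j)!\,(m+k)!}\le e.\]
The function $\Pi$ is symmetric and increasing in each argument. Moreover $\Pi(1,k)>k/(m+1)$ and $\Pi(2,k)>k^2/(m+2)^2$. So among the pairs of positive integers with $\Pi(j,k)\le e$, at most $2(m+1)e$ have an entry equal to $1$. The others have both entries less than $(m+2)\sqrt e$. Since $P$ contains no linear form, $c\le e$, and we obtain
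\[\sum_{j=1}^c(k_j+1)\le e+2(m+1)e+(m+2)^2e\le(m+3)^2e.\qedhere\]
\end{proof}

\begin{thm}\label{Tdeg}
Let $K$ be algebraically closed, let $P\subset S$ be a homogeneous prime ideal containing no linear form, and let $b=b(S/P)$. Then
\[\reg(S/P)\le 2^{b}(b+4)^3\deg(S/P).\]
\end{thm}

\begin{proof}
We may assume $P\ne0$. Put $R=S/P$ and $e=\deg(R)$. Suppose $\dim R\ge3$ and $\depth R\ge2$, and let $\ell$ be a general linear form. By Bertini's theorem $\operatorname{Proj}(R/\ell R)$ is integral. Since $R/\ell R$ has positive depth, it is a domain. Over $S/\ell S$ it has the same graded Betti numbers, codimension and degree as $R$ has over $S$.

We may thus assume that $\dim R\le2$ or $\depth R=1$. Write $\dim R=m+1$. In the first case $m\le1$, and in the second $m=p-c\le b$. So Lemma~\ref{Lsigma} gives a regular sequence with $\sigma\le(b+4)^2e$. By Lemma~\ref{Ladm} we may take $d=e$ in Proposition~\ref{Pmain}. Every shift is then at most $2^{b-1}(b+2)(b+4)^2e$.
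\end{proof}

\section{Examples and Questions}

The first inequality of Theorem~\ref{Tjump} is an equality for a complete intersection of two forms. The following example, in the spirit of Ullery's ideals \cite{Ull}, shows that the exponent $p+1$ in its second assertion cannot be lowered below $p-2$.

\begin{eg}
Let $S=K[x_1,\ldots,x_m,u,v]$ with $m\ge2$, and let $\mathfrak n=(x_1,\ldots,x_m)$. List the monomials of degree $d$ in the $x_i$ as $\mu_1,\ldots,\mu_N$. Put
\[J=\mathfrak n^{d+1}+(u^d\mu_i-v^d\mu_{i+1}\mid 1\le i<N),\qquad I=J+(\mu_1,\mu_N).\]
Up to a twist, $\mathfrak n^d/J$ is the ideal $(u^d,v^d)^{N-1}$ of $K[u,v]$. So all shifts of $\mathfrak n^d/J$, and hence of $S/J$, are at most $D=2d+m$. The $K[u,v]$-module $I/J$ has two generators of degree $d$ and one relation of degree $Nd$. For large $d$, the long exact sequence of $\Tor$ shows that $\pd(S/I)=m+2$ and that the least shift of $S/I$ above $D$ is $Nd$. For fixed $m$ this has order $D^m=D^{p-2}$.
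\end{eg}

We now show that the coefficients in Theorems~\ref{Tgen} and~\ref{Tdeg} have the right type of growth.

\begin{thm}\label{Tsharp}
Let $S=K[x,y,z,u,v]$. There are a constant $\theta>1$ and homogeneous ideals $I_k,P_k\subset S$ of codimension $2$, with $P_k$ prime and containing no linear form, such that for all large $k$,
\[\reg(S/I_k)\ge\theta^{\,b(S/I_k)}\,t_1(S/I_k),\qquad \reg(S/P_k)\ge\theta^{\,b(S/P_k)}\deg(S/P_k).\]
Both $b(S/I_k)$ and $b(S/P_k)$ tend to infinity.
\end{thm}

As in the construction of Mayr and Meyer \cite{MM}, each stage will force a relation of higher degree on the next. The basic stage is a variant of Caviglia's example \cite{Cav}. Unlike \cite{MM}, we use the same variables at every stage, raised to smaller and smaller powers.

\begin{lem}\label{Lmodule}
There is a constant $\gamma$ with the following property. For $k\ge2$ and $d=6^k$, there is a graded module $M$ over $K[x,y,z,u,v]$ such that:
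\begin{enumerate}
\item $M$ is killed by $x^d$, $y^d$ and $z^d$;
\item $M$ has generators $\varepsilon_1,\ldots,\varepsilon_k$ of degrees $0=\delta_1<\cdots<\delta_k\le d$, with relations generated in degrees at most $2d$;
\item $\sum_i\beta_i(M)\le\gamma k$;
\item the socle of $M$ is nonzero in some degree at least $9^{k-1}d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda=K[X,Y,Z,A,B]$, bigraded by the degrees in $X,Y,Z$ and in $A,B$. Set
\[V=\Lambda/\bigl((X,Y,Z)^6,\ AX-BY,\ X^3-Y^2Z\bigr).\]
Let $G\subset V$ be generated by $g=Y^2Z^3$ and $g'=Y^5$. It is killed by $X$, $Y$ and $Z$. In $V$ we have $A^3Y^2Z=A^3X^3=B^3Y^3$, and therefore
\begin{equation}\label{Echain}
A^3Y^4Z=B^3g',\qquad A^3Y^3Z^2=B^3Y^4Z,\qquad A^3g=B^3Y^3Z^2.
\end{equation}
Thus $A^9g=B^9g'$. The substitution $X\mapsto B$, $Y\mapsto A$, $Z\mapsto B^3/A^2$ defines a $K[A,B]$-linear map to $K[A^{\pm1},B]$ on the part of $V$ of degree $5$ in $X,Y,Z$. It sends $g$, $g'$ and $Y^4Z$ to $B^9/A^4$, $A^5$ and $A^2B^3$. It follows that $Y^4Z\notin G$ and that
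\[G\cong\bigl(\Lambda/(X,Y,Z)\bigr)^2\big/\bigl\langle(A^9,-B^9)\bigr\rangle.\]
Put $C=V/G$. By \eqref{Echain}, the class of $Y^4Z$ in $C$ is killed by $(X,Y,Z,A^3,B^6)$, so $C$ has a nonzero socle. Let $\gamma$ be the sum of the Betti numbers of $C$ over $\Lambda$.

For $1\le j\le k$ let $a_j=6^{k-j}$ and $h_j=9^{j-1}d$. Let $V_j$, $G_j$, $C_j$ be obtained from $V$, $G$, $C$ by the flat base change
\[(X,Y,Z,A,B)\mapsto(x^{a_j},y^{a_j},z^{a_j},u^{h_j},v^{h_j}).\]
The Betti numbers of each $C_j$ sum to $\gamma$. Write $\varepsilon_j$ for the generator of $V_j$, and $g_j,g'_j$ for the generators of $G_j$. Since $a_j=6a_{j+1}$ and $h_{j+1}=9h_j$, the presentation of $G$ gives maps
\[G_j\to V_{j+1},\qquad g_j\mapsto x^{a_{j+1}}\varepsilon_{j+1},\quad g'_j\mapsto y^{a_{j+1}}\varepsilon_{j+1}.\]
They have degree $0$ if we give $\varepsilon_j$ the degree $\delta_j$, where $\delta_1=0$ and $\delta_{j+1}=\delta_j+5a_j-a_{j+1}$. Note that $\delta_k\le5\sum_j a_j<d$.

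Let $M_1=V_1$. Given $M_j\supset V_j$, let $M_{j+1}$ be the pushout of $M_j\leftarrow G_j\to V_{j+1}$. As $G_j\to M_j$ is injective, $V_{j+1}$ embeds in $M_{j+1}$ with quotient $M_j/G_j$. Hence $M=M_k/G_k$ has a filtration with factors $C_k,\ldots,C_1$, in which $C_k$ is a submodule. This gives (3). Each $\varepsilon_j$ is killed by $x^d$, $y^d$ and $z^d$, which gives (1). The socle of $C$ yields a copy of $S/(x,y,z,u^{h_k},v^{h_k})$ in $C_k$, generated in a nonnegative degree. This gives (4).

The relations of $M$ are generated by those of the $V_j$, the gluing relations, and $g_k=g'_k=0$. All have degree at most $2d$, except for
\[(u^{h_j}x^{a_j}-v^{h_j}y^{a_j})\varepsilon_j\qquad(2\le j\le k).\]
Modulo the gluing relations, this element equals $u^{h_j}g_{j-1}-v^{h_j}g'_{j-1}$, which vanishes by the relations of $V_{j-1}$. By induction on $j$, all the exceptional relations follow from the others. This gives (2).
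\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
Let $M$ and $d=6^k$ be as in Lemma~\ref{Lmodule}.

\emph{The ideal $I_k$.} Let $J$ be generated by the monomials $\mu_j=x^{d(k-j)}y^{d(j-1)+\delta_j}$ for $1\le j\le k$. Its syzygies are generated by the $k-1$ relations between consecutive monomials. Their coefficients lie in $(x^d,y^d)$, which kills $M$. So $\mu_j\mapsto\varepsilon_j$ defines a surjection $J\to M(-d(k-1))$. Let $I_k$ be its kernel. It is generated by the images of the relations of $M$, so $t_1(S/I_k)\le(k+1)d$. The sequence
\[0\to M(-d(k-1))\to S/I_k\to S/J\to0\]
shows that $I_k$ has codimension $2$, that $b(S/I_k)\le(\gamma+2)k$, and that $\reg(S/I_k)\ge9^{k-1}d$. Therefore
\begin{equation}\label{EI}
\reg(S/I_k)/t_1(S/I_k)\ge9^{k-1}/(k+1).
\end{equation}

\emph{The ideal $P_k$.} We use a Bourbaki sequence. Let $\Omega=\ker(F_1\to F_0)$ in the minimal resolution of $M$, and let $r\le\gamma k$ be its rank. The module $\Omega$ is reflexive, and it is not free because $\pd(M)=5$. So $r\ge2$. On $U=\PP^4\setminus V(x,y,z)$ the map $F_1\to F_0$ is surjective. Hence $\widetilde\Omega$ is a vector bundle on $U$, generated by Cramer vectors. By the formula in \eqref{Ecramer}, these have degree at most $2(k+1)d$. Put $\nu=2(k+1)d+1$. The extra twist ensures that the sections in $\Omega_\nu$ take arbitrary values at any two distinct points of $U$, and have arbitrary $1$-jets at any one point of $U$.

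Let $\mathcal H=(\Omega_\nu)^{r-1}$, and let $\mathcal X\subset\mathcal H\times U$ be the locus where the $r-1$ sections are dependent. The variety of $r\times(r-1)$ matrices of rank less than $r-1$ is integral of codimension $2$. So $\mathcal X$ is integral of codimension $2$, and $(\mathcal X\times_{\mathcal H}\mathcal X)\setminus\Delta$ is irreducible, where $\Delta$ is the diagonal. A $1$-jet transverse to this matrix variety at a smooth point gives a point where $\mathcal X\to\mathcal H$ is smooth. Hence the geometric generic fiber is a generically reduced surface, with components $X_1,\ldots,X_s$ say. The irreducibility above means that the Galois group permutes the products $X_i\times X_j$ transitively. This forces $s=1$. Thus the degeneracy locus in $U$ of $r-1$ general elements of $\Omega_\nu$ is an irreducible, generically reduced surface.

Fix such elements, and form the exact sequence
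\[0\to S(-\nu)^{r-1}\to\Omega\to Q\to0.\]
The module $Q$ is free of rank one at primes of height at most $1$. Since $\Omega$ is a second syzygy, the depth lemma shows that $Q$ has depth at least $1$ at primes of height $2$, and depth at least $2$ at primes of larger height. Consequently $Q\cong P_k(w)$ for an integer $w$ and a homogeneous ideal $P_k$ that is unmixed of codimension $2$. The associated primes of $P_k$ lie in $U$, where $P_k$ defines the degeneracy locus by the Hilbert--Burch theorem. So $P_k$ is prime.

Comparing first Chern classes gives
\[w=(r-1)\nu+\|F_0\|-\|F_1\|\le(r-1)\nu+kd.\]
The image of $\Omega_\nu$ consists of forms of degree $\nu+w$ that generate $P_k$ on $U$. So $w\ge-\nu$, and $P_k$ contains a regular sequence of two forms of degree $\nu+w$. Hence
\[\deg(S/P_k)\le(r\nu+kd)^2=O(k^4\,36^k).\]
We also have $\Tor_3^S(Q,K)\cong\Tor_5^S(M,K)$. By (4), this gives $\pd(S/P_k)=4$ and
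\[\reg(S/P_k)\ge9^{k-1}d-\nu=54^k/9-O(k\,6^k).\]
In particular $P_k$ contains no linear form, since a prime of codimension $2$ containing one is a complete intersection. For all large $k$ we conclude that
\begin{equation}\label{EP}
\reg(S/P_k)/\deg(S/P_k)\ge(4/3)^k.
\end{equation}
The sequence defining $Q$ also gives $b(S/P_k)\le2\gamma k$.

The ratios \eqref{EI} and \eqref{EP} grow exponentially in $k$, while both values of $b$ are $O(k)$. This gives the constant $\theta$. Finally, Theorems~\ref{Tgen} and~\ref{Tdeg} force both values of $b$ to tend to infinity.
\end{proof}

We have not determined the base of the exponential.

\begin{qst}
What is the infimum of the numbers $\theta$ for which there is a constant $C$ with $\reg(S/I)\le C\,\theta^{\,b(S/I)}\codim(I)\,t_1(S/I)$ for all nonzero homogeneous ideals? Theorems~\ref{Tgen} and~\ref{Tsharp} place it in the interval $(1,2]$.
\end{qst}

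Our argument uses every Betti number beyond the codimension, because the index $i+h$ in Lemma~\ref{Lwitness} depends on the associated prime. We do not know whether one can count syzygies at the start of the resolution instead.

\begin{qst}
Is $\reg(S/I)/t_1(S/I)$ bounded by a function of $\beta_2(S/I)$ alone?
\end{qst}

\end{document}
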